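# Exact Asymptotics and Sharp Noise Threshold of Localizable Entanglement in Random Multi-qubit Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the localizable entanglement of a qubit pair in a Haar-random $n$-qubit state behaves for large $n$. Without noise, its mean exceeds $1/(3\ln2)$ by an explicit multiple of $\sqrt{n\ln n/2^n}$, so the growth seen for a few qubits must reverse. Separable measurements, in contrast, localize a full ebit. At fixed noise strength, phase-flip and white noise leave a positive limit, amplitude damping causes an exponential decay that we find to second order, and depolarizing noise leaves exactly zero. The critical depolarizing strength is $(2/n)[\ln(n\ln n/2)+o(1)]$ for almost every state. The same law holds for all Markovian qubit noise whose jump operators have no common eigenvector.

## I. Introduction

Multipartite entanglement [1] underlies quantum networks and measurement-based computation, and random pure states of many qubits are almost maximally entangled [2]. Little of this resource, however, need be accessible to single-qubit measurements [3]. Localizable entanglement (LE) [4] quantifies the accessible part. It is the largest average entanglement left on two qubits after the others are measured locally.

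Banerjee, Pal and Sen(De) [5] studied the LE of Haar-random states of three to five qubits numerically. They found that its mean grows with the number of qubits while its spread shrinks. Under noise the mean was nearly independent of the size, and the noise strength at which LE vanishes was not fixed by the initial LE.

Rigorous results came later. In a fixed measurement basis, the conditional states of a random state are asymptotically Haar distributed [6], and LE is bounded below by a constant [7]. Vairogs and co-workers [8,9] proved concentration inequalities that separate local from global measurements. Arguments of that type determine the noiseless LE to leading order, and we do not claim that order as new. For noisy systems, the ensembles of conditional states have been described in a fixed basis [10]. To our knowledge, neither the gain from optimizing the basis nor the noise threshold of LE has been determined.

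We therefore ask: *how much entanglement can be localized in a large random state, and how much noise does it survive?* The answers are collected below, with $m=n-2$.

| Noise | LE for large $n$, at fixed $0<p<1$ | Critical strength $p_c$ |
|---|---|---|
| None | $\frac1{3\ln2}+(0.4088\ldots+o(1))\sqrt{m\ln m/2^m}$ | – |
| Phase flip | positive constant | $\to1$ |
| White | positive constant | $1-\frac{2+o(1)}{n\ln n}$ |
| Amplitude damping | $\left(\frac{1-p}2\right)^m e^{(2+o(1))\sqrt{pm\ln m}}$ | $\to1$ |
| Depolarizing | exactly $0$ | $\frac2n\left[\ln\frac{n\ln n}2+o(1)\right]$ |

The growth of the noiseless mean and the size independence under local noise reported in Ref. [5] thus do not persist in general. The independence of $p_c$ from the initial LE does persist, since $p_c$ becomes deterministic.

Sec. II gives the definitions and some estimates for random states. Sec. III treats the distribution of LE without and with noise, Sec. IV derives the critical noise strength, and Sec. V concludes.

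## II. Necessary Ingredients

We call qubits $3,\dots,n$ the helpers, and put
$$m=n-2,\qquad N=2^m,\qquad \delta=\frac{\ln\ln m}{\ln m}.$$
The positive constants $c,C$ do not depend on $n$ but may depend on the noise. "Whp" means with probability tending to one as $n\to\infty$.

### A. Localizable entanglement

We use the entanglement of formation (EoF) [11], in ebits, and extend it to positive operators by
$$\mathcal E(\sigma)=\operatorname{Tr}\sigma\cdot\mathrm{EoF}(\sigma/\operatorname{Tr}\sigma).$$
This function is continuous and subadditive. We write $\mathcal E(v)$ for $\mathcal E(vv^\dagger)$. For a product basis $U=\{|x\rangle\}$ of the helpers, specified by $m$ Bloch axes, let
$$H_U(\rho)=\sum_x\mathcal E(\langle x|\rho|x\rangle),\qquad E_{12}=\max_UH_U .$$

Let $G\in\mathbb C^4\otimes\mathbb C^N$ have independent standard complex Gaussian entries, and let $R=\|G\|^2$. Then $\psi=G/\sqrt R$ is Haar random and independent of $R$. Also $\mathbb ER=4N$, and $R/4N=1+O(\delta)$ whp. For a unit helper vector $\phi$, put
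$$v(\phi)=\langle\phi|G\rangle\in\mathbb C^2\otimes\mathbb C^2 .$$
Orthogonal vectors $\phi$ give independent standard Gaussian vectors. A bare $v$ under an expectation denotes such a vector.

A two-qubit operator $\sigma\ge0$ is entangled exactly when its partial transpose $\sigma^\Gamma$ has a negative eigenvalue [12]. Viewing $v$ as a $2\times2$ matrix, and $Y$ as any two-qubit operator, we have
$$\lambda_{\min}\big((vv^\dagger)^\Gamma\big)=-|\det v|,\qquad|\det v|\le\tfrac12|v|^2,\qquad\|Y^\Gamma\|\le2\|Y\|.\tag{1}$$

### B. Noise models

A local channel $\Lambda$ acts on each of the $n$ qubits. We consider the following models.

- Phase-flip (PF) noise multiplies off-diagonal elements by $1-p$.
- Depolarizing (DP) noise is $\rho\mapsto(1-p)\rho+pI/2$.
- Amplitude damping (AD) has Kraus operators $\mathrm{diag}(1,\sqrt{1-p})$ and $\sqrt p\,|0\rangle\langle1|$.
- Global white noise gives $(1-p)\psi\psi^\dagger+pI/2^n$, so that $p=0$ is noiseless, as in the tables of Ref. [5].

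Suppose the helpers are found in $\bigotimes_i\chi_i$ after local noise. Write
$$\Lambda^*(\chi_i\chi_i^\dagger)=f_i\left[(1-q_i)\,\phi_i\phi_i^\dagger+q_i\,\phi_i^\perp\phi_i^{\perp\dagger}\right],\qquad0\le q_i\le\tfrac12 .$$
The unnormalized state of the pair is then
$$\frac{\prod_if_i}{R}\,\Lambda^{\otimes2}(\sigma),\qquad\sigma=\sum_{S}w_S\,v(\phi_S)v(\phi_S)^\dagger .\tag{2}$$
Here $S$ runs over subsets of the helpers, $\phi_S$ is $\phi=\bigotimes_i\phi_i$ with the factors in $S$ replaced by $\phi_i^\perp$, and
$$w_S=\prod_{i\in S}q_i\prod_{i\notin S}(1-q_i).$$
We put $w=w_\emptyset$ and $w'=\max_{S\ne\emptyset}w_S$. Note that $w'\le\min(w,\,2w\max_iq_i)$.

### C. Estimates for random states

We use the following standard facts [13].

- **(G1)** An $L$-Lipschitz function on the unit sphere of $\mathbb C^d$ deviates from its mean by more than $t$ with probability at most $2e^{-cdt^2/L^2}$.
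- **(G2)** A locally Lipschitz function $Y$ of standard Gaussians obeys $\|Y-\mathbb EY\|_\ell\le C\sqrt\ell\,\||\nabla Y|\|_\ell$ for $\ell\ge2$. A polynomial of degree $d$ obeys $\|Y\|_\ell\le\ell^{d/2}\|Y\|_2$.
- **(G3)** The maximum of $J$ centered jointly Gaussian variables with variances at most $s^2$ has mean at most $s\sqrt{2\ln J}$ and variance at most $s^2$. If the variances equal $s^2$ and the correlations are at most $r$, its mean is at least $s\sqrt{2(1-r)\ln J}-Cs$.

The Bloch sphere has $\eta$-nets with at most $C/\eta^2$ points.

The next two lemmas control the largest overlap with a product state. Its scale is known, and the proofs adapt the moment method of Dartois and McKenna [14] and a packing argument of the kind used in Ref. [15].

**Lemma 1.** Fix a cap of angular radius $1/\ln m$ on the Bloch sphere. There is a set $\mathcal P$ of $m$-tuples of its points with $\ln|\mathcal P|\ge(1-C\delta)m\ln m$, such that any two tuples differ by an angle of at least $c(\ln m)^{3/2}/\sqrt m$ in at least $m/\ln m$ positions.

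*Proof.* The cap contains $k=\lfloor m/\ln^5m\rfloor$ points with the stated separation. A maximal code of length $m$ and distance $m/\ln m$ over these points has at least $k^m/(2^mk^{m/\ln m})$ words. ∎

The angles $\theta_i$ between two tuples satisfy $\sum_i\theta_i^2\ge c\ln^2m$. The corresponding product states therefore have overlap at most $e^{-c\ln^2m}$.

**Lemma 2.**

(a) Whp, $M:=\max_{\phi\ \rm product}|v(\phi)|^2\le(1+C\delta)\,m\ln m$.

(b) Fix a unit vector $u\in\mathbb C^4$ and a set $\mathcal Q$ of at least $e^{cm}$ unit helper vectors with pairwise overlaps at most $1/m$ in modulus. Whp some $\phi\in\mathcal Q$ has
$$v(\phi)=zu+u',\qquad|z|^2\ge(1-1/\ln m)\ln|\mathcal Q|,\qquad|u'|\le\ln m .$$

*Proof.* (a) For product $\phi$, the vector $\phi^{\otimes k}$ lies in $(\mathrm{Sym}^k\mathbb C^2)^{\otimes m}$. The projector onto this space is $(k+1)^m\int(\phi\phi^\dagger)^{\otimes k}d\phi$, where $d\phi$ is the uniform measure on product states. Hence
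$$M^k\le(k+1)^m\int|v(\phi)|^{2k}d\phi,\qquad\mathbb EM^k\le(k+1)^m\,\frac{(k+3)!}6 .$$
By Markov's inequality, $M^k\le m(k+1)^m(k+3)!$ whp. Take $k=\lceil m\ln m\rceil$. Then $(k+1)^{m/k}\le e(1+C\delta)$ and $[m(k+3)!]^{1/k}\le(k/e)(1+C\delta)$.

(b) Choose $\phi$ to maximize $\mathrm{Re}\langle u|v(\phi)\rangle$. These variables have variance $1/2$ and correlations at most $1/m$, so (G3) gives the bound on $z$. The choice depends only on $\langle u|G\rangle$. Hence $u'$ is a standard Gaussian vector in $u^\perp$. ∎

If $u$ is a Bell state, then $|\det(zu+u')|\ge\frac12|z|^2-|z||u'|-\frac12|u'|^2$. Combining the two lemmas with Eq. (1), we get, whp,
$$\max_{\phi\ \rm product}|\det v(\phi)|=\tfrac12(1+O(\delta))\,m\ln m.\tag{3}$$
The lower bound is attained within any prescribed $\mathcal Q$ as in Lemma 2(b) with $\ln|\mathcal Q|\ge(1-C\delta)m\ln m$.

**Lemma 3.** Let $g:\mathbb C^4\to\mathbb R$ be square integrable and invariant under $U(2)\otimes U(2)$, with $\mathbb Eg(v)=\mathbb E[g(v)|v|^2]=0$. Then
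$$\mathbb E\,g(v(\phi))g(v(\phi'))=\sum_{j\ge2}c_j|\langle\phi|\phi'\rangle|^{2j},$$
where $c_j\ge0$, $\sum_jc_j=\mathbb Eg^2$ and $\sum_jjc_j\le\mathbb E|\nabla g|^2$.

*Proof.* By phase invariance we may take $r=\langle\phi|\phi'\rangle\ge0$. Mehler's formula gives the covariance $\sum_l\|g_l\|_2^2r^l$, where $g_l$ is the Hermite component of degree $l$. Moreover $\sum_ll\|g_l\|_2^2=\frac12\mathbb E|\nabla g|^2$.

Since $g$ is even, only even $l$ occur. The group acts irreducibly and contains all phases, so the only invariant real quadratic forms are multiples of $|v|^2$. Hence $g_2\propto|v|^2-4$, and the hypotheses force $g_0=g_2=0$. ∎

The absence of the term $j=1$ drives both results of the next subsection.

## III. Distribution of localizable entanglement

### A. Noiseless scenario

The EoF of a Haar-random two-qubit pure state has mean and variance [16]
$$e_0=\frac1{3\ln2},\qquad V=\frac{13/36-\pi^2/30}{\ln^22}.$$

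**Theorem 1.** Without noise,
$$\mathbb E\,E_{12}=e_0+(1+O(\delta))\sqrt{\frac{5V}2\,\frac{m\ln m}{2^m}},\tag{4}$$
and $\Pr(|E_{12}-\mathbb EE_{12}|>t)\le2e^{-cNt^2}$.

*Proof.* We smooth the entanglement, replace the average in each basis by a Gaussian variable, and compute the maximum of the resulting process.

*Step 1: smoothing.* A pure state has EoF equal to $\Phi(\tau)$, where $\tau=4|\det v|^2/|v|^4$, $\Phi(\tau)=h\big(\frac{1+\sqrt{1-\tau}}2\big)$, and $h$ is the binary entropy. The function $\Phi$ is smooth on $(0,1]$, with $|\Phi'|\le C\ln(2/\tau)$ and $|\Phi''|\le C/\tau$. On the unit sphere, $|\nabla\tau|^2\le C\tau$ and the second derivatives of $\tau$ are bounded.

It follows that $|\nabla\mathcal E(v)|\le C|v|$. By Cauchy–Schwarz, every $H_U$, and hence $E_{12}$, is $C$-Lipschitz in $\psi$. The tail bound follows from (G1).

Now let $F=\Phi\big(\frac{\tau+1/N}{1+1/N}\big)$, let $\bar F$ be its mean on the sphere, and put $g(v)=|v|^2(F-\bar F)$. The same derivative bounds give
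$$|\mathcal E(v)-e_0|v|^2-g(v)|\le\frac{Cm}N|v|^2,\qquad|\nabla g(v)|\le C|v|,\qquad\mathrm{Lip}(\nabla g)\le Cm.\tag{5}$$
The length and direction of $v$ are independent, and $\mathbb E|v|^4=20$. So Lemma 3 applies to $g$, and $s^2:=\mathbb Eg^2=20V+O(m/N)$.

Define $X_U=N^{-1/2}\sum_{x\in U}g(v(x))$. Since $\sum_x|v(x)|^2=R$ and $R$ is independent of $\psi$,
$$\mathbb EE_{12}-e_0=\frac{\mathbb E\max_UX_U}{4\sqrt N}+O(m/N).\tag{6}$$
If the axes of $U$ and $U'$ make angles $\theta_i$, Lemma 3 gives
$$K_{UU'}:=\mathbb EX_UX_{U'}=\sum_{j\ge2}c_j\prod_i\left(\cos^{2j}\tfrac{\theta_i}2+\sin^{2j}\tfrac{\theta_i}2\right).$$
Each factor lies between $1-j\theta_i^2/4$ and $1-\frac12\sin^2\theta_i$. Therefore
$$s^2-C\sum_i\theta_i^2\le K_{UU'}\le s^2\prod_i\left(1-\tfrac12\sin^2\theta_i\right).\tag{7}$$

*Step 2: the Gaussian maximum.* Let $Z_U$ be a centered Gaussian process with covariance $K$. For $l=0,\dots,m$, let $\mathcal U_l$ be the $m$-th power of a net of mesh $2^{-l}/(\sqrt m\ln m)$. Add the set $\mathcal P$ of Lemma 1 to $\mathcal U_m$, and call the result $\mathcal U$. At level $l$ the logarithm of the cardinality is at most
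$$m\ln m+2m\ln\ln m+Cm(l+1).$$
In particular, $\ln|\mathcal U|\le Cm^2$.

Link each point at level $l$ to a nearest point at level $l-1$. By Eq. (7), the increment of $Z$ along a link has standard deviation at most $C2^{-l}/\ln m$. Applying (G3) to level $0$ and to the links of each level gives
$$\mathbb E\max_{\mathcal U}Z\le(1+C\delta)\,s\sqrt{2m\ln m}.$$
On $\mathcal P$, Eq. (7) bounds the correlations by $e^{-c\ln^2m}$, so (G3) gives the matching lower bound. Thus
$$\mathbb E\max_{\mathcal U}Z=(1+O(\delta))\,s\sqrt{2m\ln m}.\tag{8}$$

*Step 3: comparison.* Every product basis is obtained from one in $\mathcal U$ by a unitary within $m/N$ of the identity. By Eq. (5), restricting $X$ to $\mathcal U$ changes its expected maximum by $O(m/\sqrt N)$.

We compare $X$ with $Z$ by Gaussian interpolation, following Ref. [17]. Let $G'$ be an independent copy of $G$, put $G_t=tG+\sqrt{1-t^2}\,G'$, and define
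$$T_{UU'}=\frac12\int_0^1\langle\nabla X_U(G),\nabla X_{U'}(G_t)\rangle\,dt ,$$
with gradients taken in real coordinates. The Gaussian covariance identity
$$\mathrm{Cov}(A,B)=\frac12\int_0^1\mathbb E\langle\nabla A(G),\nabla B(G_t)\rangle\,dt$$
shows that $\mathbb ET=K$.

Let $S(z)=\beta^{-1}\ln\sum_{U\in\mathcal U}e^{\beta z_U}$ and $W_r=\sqrt r\,X+\sqrt{1-r}\,Z$, with $Z$ independent of $G,G'$. The same identity, together with Gaussian integration by parts for $Z$, gives
$$\frac d{dr}\mathbb ES(W_r)=\frac12\sum_{U,U'}\mathbb E\left[(T_{UU'}-K_{UU'})\,\partial_U\partial_{U'}S(W_r)\right].$$
We have $\sum|\partial_U\partial_{U'}S|\le2\beta$ and $0\le S(z)-\max_Uz_U\le\beta^{-1}\ln|\mathcal U|$. Optimizing over $\beta$ yields
$$\left|\mathbb E\max_{\mathcal U}X-\mathbb E\max_{\mathcal U}Z\right|\le2\sqrt{\Delta\ln|\mathcal U|},\qquad\Delta=\mathbb E\max_{U,U'\in\mathcal U}|T_{UU'}-K_{UU'}|.$$

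By Eq. (5), $\nabla X_U$ has norm at most $C\|G\|/\sqrt N$ and is $Cm/\sqrt N$-Lipschitz. Hence $|\nabla T_{UU'}|\le Cm(\|G\|+\|G'\|)/N$. Using (G2) with $\ell=m^2$,
$$\Delta\le|\mathcal U|^{2/\ell}\max_{U,U'}\|T_{UU'}-K_{UU'}\|_\ell\le Cm^2/\sqrt N .$$
The comparison error is therefore $O(m^2N^{-1/4})$. Inserting Eq. (8) into Eq. (6) proves Eq. (4). ∎

The standard deviation is $O(2^{-m/2})$, which is smaller than the correction in Eq. (4). The expansion therefore describes almost every state. Successive excesses over $e_0$ have a ratio tending to $1/\sqrt2$, so the mean eventually decreases strictly, towards $e_0\approx0.481$.

Without its error term, Eq. (4) equals $0.72$ at $n=4$ and $0.74$ at $n=5$, and decreases afterwards. Ref. [5] reports $0.71$ and $0.74$. The theorem does not guarantee such agreement at small sizes.

Global measurements on the helpers localize a full ebit asymptotically [8,9]. We next show that they need no entangled measurement operators to do so. A measurement is *separable* if its elements are positive combinations of product projectors.

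**Theorem 2.** For every $\epsilon>0$, whp some separable measurement on the helpers leaves an average EoF of at least $1-\epsilon$.

*Proof.* The idea is to favor product states whose conditional state is highly entangled, and then to repair the completeness relation.

Fix $k\ge1$ and consider $\mu(v)=|\det v|^{2k}P(|v|^2)$, where $P\ge0$ is a polynomial. Under the weight $|\det v|^{2k}$, the variable $|v|^2$ has a Gamma law with mean $2k+4$. Thus $P=1$ gives $\mathbb E[\mu|v|^2]>4\mathbb E\mu$. Polynomials are dense in $L^2$ of every Gamma law, so the square of a polynomial approximating the indicator of $[0,1]$ gives the reverse inequality. Mixing the two choices and normalizing, we obtain
$$\mathbb E\mu=1,\qquad\mathbb E[\mu|v|^2]=4.$$
Lemma 3 therefore applies to $\mu-1$.

Let $\Pi$ be the orthogonal projection in $L^2(d\phi)$ onto the functions $\phi\mapsto\langle\phi|A|\phi\rangle$. Its kernel is $\prod_i(6|\langle\phi_i|\phi_i'\rangle|^2-2)$. Put $b=\Pi[\mu(v(\cdot))-1]$. The covariance in Lemma 3 is rotation invariant on each qubit, and so commutes with $\Pi$. Consequently, for each $\phi$,
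$$\mathbb E\,b(\phi)^2=\sum_{j\ge2}c_j\left(\int_0^1t^j(6t-2)\,dt\right)^m=\sum_{j\ge2}c_j\left(\frac{4j+2}{(j+1)(j+2)}\right)^m\le C\left(\frac56\right)^m.$$

Let $\eta=\max_\phi|b(\phi)|$. Since $b$ is multilinear in the projectors $\phi_i\phi_i^\dagger$, $\eta$ is at most twice the maximum over a product net of mesh $c/m$. This net has $e^{O(m\ln m)}$ points. Each $b(\phi)$ is a polynomial in $G$ of a fixed degree $d$. So (G2) with $\ell=m^2$ gives $\mathbb E\eta\le Cm^d(5/6)^{m/2}\to0$.

The function
$$D(\phi)=\frac{\mu(v(\phi))-b(\phi)+\eta}{1+\eta}$$
is nonnegative and satisfies $\Pi D=1$. Hence $N\int D(\phi)\,\phi\phi^\dagger d\phi=I$, which defines a separable measurement. Its average EoF is at least
$$\frac N{R(1+\eta)}\int\mu(v(\phi))\,\mathcal E(v(\phi))\,d\phi .$$
By Mehler's formula, the integral has variance at most $C\iint|\langle\phi|\phi'\rangle|^2d\phi\,d\phi'=C/N$. The lower bound thus converges in probability to
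$$\tfrac14\mathbb E[\mu\mathcal E]=\frac{\mathbb E[\tau^k\Phi(\tau)]}{\mathbb E[\tau^k]},$$
which tends to $1$ as $k\to\infty$. ∎

### B. Effects of noise

With $du$ the Haar measure on two-qubit pure states, define
$$e_{\rm PF}(p)=\int\mathrm{EoF}\big(\Lambda_{\rm PF}^{\otimes2}(uu^\dagger)\big)\,du,\qquad e_{\rm W}(p)=\tfrac14\,\mathbb E\,\mathcal E\big((1-p)vv^\dagger+pI\big).$$
Both are positive for $p<1$. For the first, a dephased Bell state remains entangled and EoF is continuous. For the second, Eq. (1) shows that the argument is entangled whenever $(1-p)|\det v|>p$.

**Theorem 3.** In probability, $E_{12}\to e_{\rm PF}(p)$ under PF noise and $E_{12}\to e_{\rm W}(p)$ under white noise. Under DP noise of strength $p=2\lambda/n$, with $\lambda$ fixed, $E_{12}\to e_{\rm W}(1-e^{-\lambda})$.

*Proof.* We first show that $\max_U|H_U-\mathbb EH_U|\to0$ in probability for any noise, by a net argument as in Refs. [3,9]. Approximate EoF within $\eta$ by a Lipschitz function, and extend it homogeneously. Channels contract the trace norm, so the approximating $H_U$ is $C_\eta$-Lipschitz both in $\psi$ and in the unitary defining $U$. Apply (G1) on a product net of mesh $m^{-2}$, which has $e^{O(m\ln m)}$ points, and let $\eta\to0$.

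It remains to compute $\max_U\mathbb EH_U$.

*PF noise.* The two effects $\Lambda^*(\chi\chi^\dagger)$ and $\Lambda^*(\chi^\perp\chi^{\perp\dagger})$ sum to $I$, so they commute. A noisy measurement is therefore a noiseless one followed by classical processing. Subadditivity gives $\mathbb EH_U\le e_{\rm PF}(p)$, with equality in the computational basis.

*White noise.* Homogeneity and the independence of $R$ and $\psi$ give
$$\mathbb EH_U=\tfrac14\mathbb E\,\mathcal E\big((1-p)vv^\dagger+p(R/4N)I\big)\to e_{\rm W}(p).$$

*DP noise.* In the same way, $\mathbb EH_U=\frac14\mathbb E\,\mathcal E(\Lambda^{\otimes2}\sigma)$, with $f_i=1$ and $q_i=\lambda/n$ in Eq. (2). Here $w\to e^{-\lambda}$ and $\sum_{S\ne\emptyset}w_S^2\le w'\to0$. Hence $\sigma$ converges in distribution to $e^{-\lambda}vv^\dagger+(1-e^{-\lambda})I$, while $\Lambda$ tends to the identity.

In the last two cases the means converge because the traces have bounded second moments. ∎

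For stronger noise, LE comes from rare outcomes, so we must control all outcomes at once.

**Lemma 4.** Whp, simultaneously for all product $\phi$ and all $q_i\in[0,\frac12]$, the operator $\sigma$ of Eq. (2) satisfies
$$\big\|\sigma-w\,v(\phi)v(\phi)^\dagger-(1-w)I\big\|\le C\left(\sqrt y+y+\frac1m\right),\qquad y=w'm\ln m.\tag{9}$$
In particular, there is a constant $A$ such that, whp, every entangled $\sigma$ has
$$\sum_iq_i\le\ln(Am\ln m).\tag{10}$$

*Proof.* Fix $\phi$, the $q_i$ and a unit vector $u\in\mathbb C^4$. The expectation value in $u$ of the operator in Eq. (9) is $\sum_{S\ne\emptyset}w_S(\xi_S-1)$, with independent standard exponential variables $\xi_S$. Since $\sum_{S\ne\emptyset}w_S^2\le w'$, Bernstein's inequality bounds its modulus by $C(\sqrt{w'x}+w'x)$, except with probability $2e^{-x}$.

Take a union bound over a $\frac14$-net of vectors $u$ and a net of mesh $m^{-5}$ in all $(\phi_i,q_i)$. There are $e^{O(m\ln m)}$ points, so $x=Cm\ln m$ suffices.

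To leave the net, observe that for Hermitian $A_i$,
$$\left\|\operatorname{Tr}_{\rm helpers}\left[\left(I\otimes\textstyle\bigotimes_iA_i\right)GG^\dagger\right]\right\|\le M\prod_i\|A_i\|_1 .$$
Changing one factor at a time, we see that $\sigma$ and $w\,v(\phi)v(\phi)^\dagger$ move by $O(m^{-4}M)$, while $w$ and $w'$ move by $O(m^{-4})$. Lemma 2(a) now gives Eq. (9).

If $wm\ln m\le1/A$ with $A$ large, then Eq. (9) and Lemma 2(a) give $\|\sigma-I\|\le\frac12$. Such a $\sigma$ is separable by Eq. (1). Since $w\le e^{-\sum_iq_i}$, Eq. (10) follows. ∎

**Theorem 4.** Under AD noise of fixed strength $0<p<1$, whp
$$\ln E_{12}=m\ln\frac{1-p}2+(2+O(\delta))\sqrt{p\,m\ln m}.$$

*Proof.* Let $a=|\langle0|\chi\rangle|^2$. The effect $\Lambda^*(\chi\chi^\dagger)$ has trace $f=1-p+2pa$ and determinant $f^2q(1-q)=pa^2$. Eliminating $a$,
$$f=\frac{1-p}{1-2\sqrt{pq(1-q)}},\qquad\text{so}\qquad\ln f=\ln(1-p)+2\sqrt{pq}+O(q).\tag{11}$$

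*Upper bound.* Let $Q=\ln(Am\ln m)$. An outcome that leaves the pair entangled has $\sum_iq_i\le Q$, by Eq. (10). Since $q\ge pa^2/4$, at most $16Q/p$ of its $a_i$ reach $\frac12$. On each qubit, at least one of the two outcomes has $a\ge\frac12$. Any basis therefore has at most $(m+1)^{16Q/p}=e^{O(\ln^2m)}$ such outcomes.

By Eq. (2), each contributes at most $(M/R)\prod_if_i$. Eq. (11) and Cauchy–Schwarz give
$$\prod_if_i\le(1-p)^m\,e^{2\sqrt{pmQ}+O(Q)}.$$
Since $R=(4+o(1))2^m$ whp, the upper bound follows.

*Lower bound.* Choose $a$ so that $mq=\ln m-\ln\ln m$. Then $a$ is of order $\sqrt{\ln m/m}$. The two outcomes
$$\chi_\pm=\pm\sqrt a\,|0\rangle+\sqrt{1-a}\,|1\rangle$$
have the same $f$ and $q$. The Bloch vectors of their normalized effects differ only in the sign of the first component, whose modulus is $2\sqrt{(1-p)a(1-a)}/f$. Their leading eigenvectors thus satisfy $|\langle\phi_+|\phi_-\rangle|^2\le1-ca$.

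Take a binary code of length $m$ with $e^{cm}$ words and distance $m/4$. It gives product vectors with overlaps at most $e^{-cma}\le1/m$. Apply Lemma 2(b) with $u=(|01\rangle+|10\rangle)/\sqrt2$. Some codeword has $v(\phi)=zu+u'$ with $|z|^2\ge cm$ and $|u'|\le\ln m$.

Here $w\sim(\ln m)/m$, so $w|z|^2\to\infty$, while $y=O(\ln^3m/m)$. By Eq. (9), $\operatorname{Tr}\sigma\to\infty$ and $\sigma/\operatorname{Tr}\sigma\to uu^\dagger$. The state $\Lambda^{\otimes2}(uu^\dagger)$ has concurrence $1-p>0$. This one outcome, completed to a product basis, therefore gives $E_{12}\ge cf^m/R$. Eq. (11) finishes the proof. ∎

For a few qubits, AD was found to be the least harmful local channel [5]. For many qubits, it is exponentially more harmful than PF noise.

## IV. Robustness against noise

Consider local Markovian noise $\Lambda_t=e^{t\mathcal L}$, with any Hamiltonian part and jump operators $L_k$. Define
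$$\nu(\chi)=\sum_k|\langle\chi|L_k|\chi^\perp\rangle|^2,\qquad\kappa=\min_\chi\nu(\chi).$$
Thus $\kappa$ is the smallest rate at which the noise flips a qubit state. It is positive exactly when the $L_k$ have no common eigenvector.

Every product vector belongs to a product basis. Hence $E_{12}=0$ exactly when every product outcome leaves the pair separable. In that case, so does every outcome of every separable measurement, including all adaptive local protocols with postselection.

Further local noise preserves this property, because it maps product effects to product effects and separable states to separable states. There is therefore a critical time $t_c$ with $E_{12}>0$ for $t<t_c$ and $E_{12}=0$ for $t\ge t_c$. The critical strength $p_c$ is defined likewise.

**Theorem 5.** If $\kappa>0$, then whp
$$\kappa\,n\,t_c=\ln\frac{n\ln n}2+O\!\left(\frac{\ln\ln n}{\ln n}\right).\tag{12}$$

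*Proof.* Define $t_\pm$ by $\kappa mt_\pm=\ln(\frac12m\ln m)\pm B\delta$, with a large constant $B$. It suffices to show that $t_-<t_c\le t_+$ whp.

Uniformly in $\chi$, we have $\Lambda_t^*(\chi\chi^\dagger)=\chi\chi^\dagger+t\mathcal L^*(\chi\chi^\dagger)+O(t^2)$. First-order perturbation theory gives
$$q=t\,\nu(\chi)+O(t^2),$$
and puts the leading eigenvector $\phi$ within $O(t)$ of $\chi$. For $t=t_\pm$, every product outcome therefore has
$$\ln w=-t\sum_i\nu(\chi_i)+O(mt^2)\le-\kappa mt+O\!\left(\frac{\ln^2m}m\right).\tag{13}$$

It follows that $wm\ln m=O(1)$. Hence $wM=O(1)$ and $y=O(t)$. Since $\Lambda_t^{\otimes2}=\mathrm{id}+O(t)$, Lemma 4 gives
$$\Lambda_t^{\otimes2}(\sigma)=I+w\,v(\phi)v(\phi)^\dagger+O(\sqrt t)$$
for all outcomes at once. By Eq. (1),
$$\lambda_{\min}\big(\Lambda_t^{\otimes2}(\sigma)^\Gamma\big)=1-w\,|\det v(\phi)|+O(\sqrt t).\tag{14}$$
Note that $\sqrt t=o(\delta)$.

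At $t=t_+$, Eqs. (3) and (13) give $w|\det v(\phi)|\le e^{-B\delta}(1+C\delta)$ for every outcome. For large $B$, Eq. (14) is then positive throughout. So $E_{12}=0$.

At $t=t_-$, take the outcomes from the set $\mathcal P$ of Lemma 1, with the cap centered at a minimizer of $\nu$. Since $\nu$ is smooth, $\nu\le\kappa+C/\ln^2m$ on the cap. All these outcomes thus have
$$\ln w=-\kappa mt+O(1/\ln m).$$
Replacing each $\chi_i$ by $\phi_i$ moves it by $O(\ln m/m)$, which is negligible against the separation in Lemma 1. The resulting product vectors still have overlaps at most $e^{-c\ln^2m}$.

By Eq. (3) and the remark after it, one of them satisfies $w|\det v(\phi)|\ge e^{B\delta}(1-C\delta)$. For large $B$, Eq. (14) is negative for this outcome. So $E_{12}>0$. ∎

DP noise corresponds to $L_k=\sigma_k/2$, with $\sigma_k$ the Pauli matrices, and $1-p=e^{-t}$. Then $\kappa=\frac12$, and whp
$$p_c=\frac2n\left[\ln\frac{n\ln n}2+O\!\left(\frac{\ln\ln n}{\ln n}\right)\right].$$
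At any fixed $p>0$, the LE is therefore exactly zero whp. Together with Theorem 3, this shows that LE becomes small on the scale $p\sim1/n$, and that rare outcomes keep it positive for a further factor of $\ln n$.

For a thermal bath with decay rate $\gamma_\downarrow$ and excitation rate $\gamma_\uparrow$, we have $\nu=\gamma_\downarrow a^2+\gamma_\uparrow(1-a)^2$, with $a=|\langle0|\chi\rangle|^2$. Hence $\kappa=\gamma_\downarrow\gamma_\uparrow/(\gamma_\downarrow+\gamma_\uparrow)$. Any nonzero temperature thus turns the exponential decay of Theorem 4 into exact vanishing at the time (12).

PF and AD noise have $\kappa=0$. For them, Theorems 3 and 4 show that $p_c\to1$ in probability.

Under white noise, the outcome $\phi$ leaves the operator $(1-p)v(\phi)v(\phi)^\dagger/R+pI/4N$. Eq. (1) then gives
$$\frac{p_c}{1-p_c}=\frac{4N}R\max_\phi|\det v(\phi)|,$$
and Eq. (3) yields, whp,
$$1-p_c=\frac{2+O(\delta)}{n\ln n}.$$

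## V. Conclusion

We have determined the large-size behavior of LE in random states for all the noise models of Ref. [5]. Without noise, optimizing the product basis adds an explicit, exponentially small amount to $1/(3\ln2)$, whereas separable measurements reach one ebit.

With noise, the three local channels lead to three different behaviors: a positive limit, exponential decay, and exact vanishing. For Markovian noise whose jump operators share no eigenvector, the vanishing point depends on the noise only through the smallest flip rate $\kappa$. It is asymptotically the same for almost all states, and no separable measurement can postpone it.

These statements are asymptotic, and we have not made the constants in the error terms explicit. We leave open the noiseless limit for adaptive local measurements, which lies between the values in Theorems 1 and 2.

## References

[1] R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

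[2] P. Hayden, D. Leung, and A. Winter, Commun. Math. Phys. **265**, 95 (2006).

[3] D. Gross, S. T. Flammia, and J. Eisert, Phys. Rev. Lett. **102**, 190501 (2009); M. J. Bremner, C. Mora, and A. Winter, *ibid.* **102**, 190502 (2009).

[4] F. Verstraete, M. Popp, and J. I. Cirac, Phys. Rev. Lett. **92**, 027901 (2004).

[5] R. Banerjee, A. K. Pal, and A. Sen(De), arXiv:1907.10847.

[6] J. S. Cotler *et al.*, PRX Quantum **4**, 010311 (2023).

[7] Z. Du, J. Liu, E. X. Huber, Z.-W. Liu, and X. Ma, arXiv:2509.17580.

[8] C. Vairogs, S. Hermes, and F. Leditzky, arXiv:2411.04080.

[9] C. Vairogs, A. Chablani, L. Lee, H. Sha, A. Vaughan-Lee, and J. L. Beckey, arXiv:2510.08501.

[10] X.-H. Yu, W. W. Ho, and P. Kos, arXiv:2505.07795; X.-H. Yu and P. Kos, arXiv:2610.31580; Y. Zhang and Q. Guan, arXiv:2612.38753.

[11] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[12] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

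[13] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001); S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford, 2013); S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997).

[14] S. Dartois and B. McKenna, arXiv:2603.01342.

[15] Z. Lin and H. Lu, arXiv:2610.39389.

[16] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993); L. Wei, Phys. Rev. E **96**, 022106 (2017).

[17] I. Nourdin, G. Peccati, and F. Viens, arXiv:1306.2430; V. Chernozhukov, D. Chetverikov, and K. Kato, arXiv:1301.4807.
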